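\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Fx}{F^{\ast}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\cd}{cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}{\noindent{\sl Proof:}}{\hfill$\square$\medskip}
\makeatletter
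\let\c@equation\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}

\begin{document}

\title[Chevalley involutions and $R$-equivalence]{Chevalley involutions
and $R$-equivalence on groups of type $D_4$, $F_4$, $E_7$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20G15 (11E72 14M20 20G41)}

\begin{abstract}
It is not known whether the group $G(F)/R$ of $R$-equivalence classes
of a reductive group is always abelian.  We prove that it is when $F$
has characteristic zero and $G$ is of type $D_4$, $F_4$, $E_7$ or $E_8$
and has a Chevalley involution over an extension of degree at most 2.
For simply connected trialitarian groups with such an involution, we
prove Gille's conjecture that $G(F)/R$ is trivial in cohomological
dimension 2, together with its analogue for real fields.  In particular,
$R$-equivalence is trivial on every simply connected trialitarian group
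over the function field of a real surface.
\end{abstract}

\maketitle

The points of a reductive group $G$ over a field $F$ which can be joined
to the identity by a rational curve form a normal subgroup of $G(F)$,
and the quotient is denoted by $G(F)/R$.  Two basic problems about this
group are open.  The first asks whether it is always abelian
\cite[Question 7.5]{Gi:KT}.  The second is Gille's conjecture that it is
trivial if $G$ is semisimple and simply connected and $F$ has dimension
at most 2 \cite[Conj.~9.5.2]{Gi:book}.

Most of what is known about the first problem comes from explicit
formulas, such as those of Colliot-Th\'el\`ene and Sansuc for tori
\cite{CTS}, of Merkurjev for adjoint classical groups \cite{M:adj}, and
of Chernousov and Merkurjev for special unitary and spinor groups
\cite{CM:SU}, \cite{CM:spin}.  No such formula is available for a
general anisotropic exceptional group.  As for the second problem,
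\v{C}esnavi\v{c}ius \cite{Ces} has recently completed the proof for
isotropic groups.  For anisotropic trialitarian groups, triviality of
$G(F)/R$ is known over number fields by work of Chernousov and
Timoshenko \cite{CT}.  Over the two-dimensional fields studied in
\cite{CTGP} trialitarian groups are isotropic, but this is no longer so
over the real counterparts of those fields, nor over general fields of
dimension 2.

We attack both problems under a single hypothesis, namely that the
adjoint group has a Chevalley involution over an extension of $F$ of
degree at most 2.  The main tool is a descent theorem for $R$-equivalence
along quadratic extensions (Theorem \ref{descent}), which requires no
isotropy and no rationality.  It is proved with a torsor over the regular
elements of the Lie algebra.  In Section \ref{sqsec} we deduce that the
first problem has a positive answer for groups of type $D_4$, $F_4$,
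$E_7$ and $E_8$ satisfying the hypothesis.  This includes, for example,
every group of type $E_8$ with a subgroup of type $D_8$.

In Sections \ref{oddsec} and \ref{dimsec} we turn to type $D_4$, where
there is also a descent theorem for extensions of odd degree.  Together
the two theorems give Gille's conjecture under our hypothesis, even for
fields whose \emph{virtual} cohomological 2-dimension is at most 2
(Theorem \ref{dimthm}).  The hypothesis puts no bound on the index of the
Tits algebras.  Over function fields of real surfaces it always holds, so
there the result for trialitarian groups is unconditional (Corollary
\ref{dimcor}).

Neither problem is solved here in full.  We say nothing about type $E_6$,
and I do not know whether every trialitarian group over a field of
dimension 2 satisfies the hypothesis.

\subsection*{Notational conventions.}
Every field has characteristic zero, and reductive groups are connected.
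We write $\overline{F}$ for an algebraic closure of $F$ and $R_{K/F}$ for
Weil restriction.  A \emph{quadratic tower} over $F$ is a field obtained
from $F$ by finitely many successive quadratic extensions.  The adjoint
action of a group on its Lie algebra is denoted by juxtaposition.

From Section \ref{invsec} on, $G$ is an absolutely simple \emph{adjoint}
$F$-group of type $D_4$, $F_4$, $E_7$ or $E_8$, with Lie algebra $\g$,
rank $r$ and simply connected cover $\Gt$.  If $T$ is a maximal torus of
$G$, then $\Tt$ is its preimage in $\Gt$.  For these types the Weyl group
contains $-1$ and the center $Z$ of $\Gt$ is killed by 2.

In type $D_4$, the Galois action on the three nontrivial characters of $Z$
defines a cubic \'etale $F$-algebra $L$, and $G$ is \emph{trialitarian} if
$L$ is a field.  The group $H^2(F,Z)$ embeds in the 2-torsion
${}_2\Br(L)$ of the Brauer group of $L$, and the image of the Tits class
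of $G$ is the class of the \emph{Allen algebra}.  See \cite{KMRT} for
these notions.

\section{Background on $R$-equivalence}

Let $H$ be a linear algebraic group over $F$.  An element $h \in H(F)$ is
\emph{$R$-trivial} if there is some $f \in H(F(u))$, defined at $0$ and
$1$, with $f(0) = 1$ and $f(1) = h$.  Such elements form a normal subgroup
$RH(F)$, and $H(F)/R := H(F)/RH(F)$.  The following facts are standard,
cf.~\cite{CTS} and \cite[\S II.1]{Gi:IHES}.

\begin{lem} \label{basic}
\begin{enumerate}
\item Let $\varphi$ be a rational map between algebraic groups which is
defined at $1$ and at an $R$-trivial point $h$.  If $\varphi(1) = 1$, then
$\varphi(h)$ is $R$-trivial.
\item A morphism from an open subset of affine space to $H$ sends all
$F$-points into one class.  If $H$ is connected and rational, then
$H(F)/R = 1$.
\item If $H$ is reductive, then every class is Zariski dense, and so
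contains a point of some maximal $F$-torus.
\item If $T$ is a torus and $F'/F$ is finite, then the kernel of
$T(F)/R \to T(F')/R$ is killed by $[F':F]$.
\end{enumerate}
\end{lem}

\begin{pf}
For (1), compose with $\varphi$.  For (2), join two points by a line; for
the second claim, choose $x \in H(F)$ such that $x$ and $hx$ both lie in a
given open subset of $H$ which is open in affine space.  Since reductive
groups are unirational, (2) implies that one class is dense, hence so is
every class.  In particular it contains a regular semisimple element,
which gives (3).  For (4), apply the norm $R_{F'/F}(T) \to T$.
\end{pf}

\begin{eg} \label{signed}
Suppose that the cocharacter lattice of a torus has a basis
$b_1, \ldots, b_n$ such that the Galois group permutes the elements
$\pm b_j$.  Then the torus is a product of Weil restrictions of
1-dimensional tori, so it is rational.
\end{eg}

\subsection*{Two quoted theorems}

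The first is due to Raghunathan and Ramanathan, and the second is the norm
principle of Gille and Merkurjev.  Recall that we are in characteristic
zero.

\begin{thm} \label{RR} {\rm \cite{RR}}
Every torsor over the affine line $\mathbb{A}^1_F$ under a reductive
$F$-group is pulled back from $\Spec F$.
\end{thm}

\begin{thm} \label{NP} {\rm \cite{Gi:IHES}, \cite{M:norm}}
Let $\mu \colon H \to Q$ be a homomorphism from a reductive $F$-group to a
torus, and let $F'/F$ be a finite extension.  Then
\[
N_{F'/F}\bigl(\mu(RH(F'))\bigr) \subseteq \mu(RH(F)).
\]
\end{thm}

\section{Background on Chevalley involutions} \label{invsec}

\begin{defn}
An element $s \in G(F)$ is a \emph{Chevalley involution} if, over
$\overline{F}$, it normalizes a maximal torus and acts on it by inversion.
We say that $G$ \emph{satisfies} (C) if it has a Chevalley involution over
some extension of $F$ of degree at most 2.
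\end{defn}

Over $\overline{F}$ these elements have order 2 and form one conjugacy
class.  They interchange opposite root spaces, so their $(-1)$-eigenspaces
on $\g$ have dimension $(\dim \g + r)/2$.  The connected centralizer of a
Chevalley involution is semisimple of rank $r$.  It has type $A_1^4$,
$C_3 \times A_1$, $A_7$ or $D_8$ for $G$ of type $D_4$, $F_4$, $E_7$ or
$E_8$ respectively, and this property characterizes Chevalley involutions
among elements of order 2.  For instance, a group of type $E_8$ has one
over $F$ precisely when it has an $F$-subgroup of type $D_8$.

The next two examples use the familiar device of intersecting a parabolic
subgroup with its conjugate over a quadratic extension, as in
\cite[Ch.~6]{PR}.  Let $K/F$ be quadratic with nontrivial automorphism
$\iota$, and let $P$ be a parabolic $K$-subgroup whose type is fixed by
$\iota$.  After conjugating $P$ by a general element of $G(K)$, we may
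assume that $P$ and ${}^\iota P$ are opposite.  Their intersection is then
a Levi subgroup of $P$ which is defined over $F$.

\begin{eg} \label{spliteg}
Let $G$ be of type $F_4$, $E_7$ or $E_8$ and split by $K$.  Taking for $P$
a Borel subgroup, we see that $G$ is the twist of the split group by a
cocycle $\iota \mapsto t s_0$, where $t$ is a $K$-point of a split maximal
torus and $s_0$ is an $F$-point inverting that torus.  The cocycle
condition says that $\iota(t) = t$.  Hence $ts_0$ is fixed by the twisted
Galois action, and is a Chevalley involution of $G$.  So every group of
one of these types which is split by a tower of two quadratic extensions
satisfies (C).
\end{eg}

\begin{eg} \label{isoeg}
Let $G$ be trialitarian and isotropic over $K$.  Then there is a maximal
parabolic $K$-subgroup $P$ attached to the central vertex $\alpha_2$ of
the Dynkin diagram \cite{Ti}.  The center of $P \cap {}^\iota P$ is a
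1-dimensional $F$-torus.  Its element of order 2 is an $F$-point, and it
acts trivially on just those root spaces for which the coefficient of
$\alpha_2$ is even.  These roots form a system of type $A_1^4$, so we have
a Chevalley involution.  Thus every trialitarian group which becomes
isotropic over a tower of at most two quadratic extensions satisfies (C).
\end{eg}

\begin{lem} \label{tower}
If $G$ has a Chevalley involution over $F$, then $G$ is quasi-split over
some quadratic tower over $F$.
\end{lem}

\begin{pf}
We may assume that $F$ is quadratically closed, and we must show that $G$
is quasi-split.  The mod 2 cohomology of a field is generated by symbols
\cite{Voe}, so $\Br(F)$ and $H^3(F, \Q/\Z(2))$ have no 2-torsion.
Moreover, quadratic forms of even dimension over $F$ are hyperbolic.
Therefore all groups of type $A_1$, $C_3$, $A_7$ and $D_8$ are split, as
are all groups of type $D_4$ which are not trialitarian.  As the
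centralizer of our involution has maximal rank, only the case of a
trialitarian $G$ remains.

Write $L = F(\theta)$ and $P := F + F\theta$.  For $z \in L^\ast$ the
planes $zP$ and $P$ meet nontrivially, so $L^\ast$ is generated by $\Fx$
and the elements $\theta - c$ with $c \in F$.  Since every element of $F$
is a square, the Steinberg relation shows that the quaternion algebras
$(\theta - c, \theta - c')$ are split.  Thus ${}_2\Br(L) = 0$.  The Tits
class of $G$ is then trivial, so $\Gt$ is the twist of a quasi-split simply
connected group $\Gt_0$ by some $\xi \in H^1(F, \Gt_0)$.

One of the four factors of type $A_1$ in the centralizer of the involution
is defined over an extension of degree 1, 2 or 4.  So $G$ is isotropic over
an extension $F'$ of degree dividing 8.  An isotropic trialitarian group
with trivial Tits class is quasi-split \cite{Ga:iso}, so $\xi_{F'}$ comes
from the center of $\Gt_0$.  The center lies in a quasi-trivial torus,
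hence $\xi_{F'}$ is trivial.  The Rost invariant of $\xi$ in
$H^3(F, \Q/\Z(2))$ is thus killed by 8, so it is zero.  Finally, the Rost
invariant of a quasi-split trialitarian group has trivial kernel
\cite{Ch}, and $\xi$ is trivial.
\end{pf}

\section{Regular elements and quadratic extensions} \label{regsec}

Let $U \subset \g$ be the open set of \emph{regular} elements, i.e., those
whose centralizer has dimension $r$.  They need not be semisimple.  We use
the following results of Kostant \cite{Ko}; see \cite[\S\S 1.2, 2.1]{Ngo}
for their scheme-theoretic form.  The complement of $U$ has codimension 3.
The centralizers $I_x \subset G$ of the points $x \in U$ form a smooth
commutative group scheme $I$ over $U$.  The map $(g,x) \mapsto (gx, x)$
from $G \times U$ to $U \times_{\g/\!/G} U$ is smooth and surjective.

Since the Weyl group contains $-1$, the elements $x$ and $-x$ have the same
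image in $\g/\!/G$.  Consequently the varieties
\[
N_x := \{ n \in G \mid nx = -x \}
\]
are the fibers of an $I$-torsor $N$ over $U$.  If $x$ is also semisimple,
then $I_x$ is a maximal torus and $N_x$ consists of the Chevalley
involutions which invert it.

\subsection*{A torsor over the regular elements}

Fix an integer $k \ge 1$.  Define $Y$ to be the variety of tuples
$(x; n_1, \ldots, n_{2k}; h)$ with $x \in U$, $n_j \in N_x$ and $h \in G$,
modulo the relation
\begin{equation} \label{Ydef}
(x; t_1 n_1, \ldots, t_{2k} n_{2k}; h) \sim
(x; n_1, \ldots, n_{2k}; t_1 \cdots t_{2k} h) \quad (t_j \in I_x).
\end{equation}
In other words, we multiply the $I$-torsor $N$ by $2k$ and extend the
structure group to $G$.  Right multiplication on $h$ makes $Y$ a
$G$-torsor over $U$.  There is also a left action of $G$, which commutes
with the right action and covers the adjoint action on $U$:
\[
g \cdot [x; n_1, \ldots, n_{2k}; h] :=
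[gx; g n_1 g^{-1}, \ldots, g n_{2k} g^{-1}; gh].
\]

\begin{lem} \label{weight}
Let $x \in U(F)$ be semisimple with centralizer $T$, and let
$y \in Y_x(F)$.  There is an $F$-homomorphism $j \colon T \to G$ such that
$t \cdot y = y\, j(t^{4k+1})$ for all $t \in T$.
\end{lem}

\begin{pf}
As $T$ is commutative, the rule
$t \ast [x; n_1, \ldots, n_{2k}; h] := [x; n_1, \ldots, n_{2k}; th]$
is a well-defined action of $T$ on the $G$-torsor $Y_x$.  Define $j$ by
$t \ast y = y\, j(t)$.  We have $t n t^{-1} = t^2 n$ for $n \in N_x$, so
(\ref{Ydef}) gives $t \cdot y = t^{4k+1} \ast y$.
\end{pf}

For the rest of the section, $K/F$ is a quadratic field extension whose
conjugation is written with a bar, and $s \in G(K)$ is a Chevalley
involution with $(-1)$-eigenspace $\p \subset \g_K$.  For
$\gamma \in R_{K/F}(G)$, consider the $F$-linear map
\begin{equation} \label{lin}
\g \longrightarrow \g_K / \p, \qquad x \mapsto \gamma^{-1} x.
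\end{equation}
Its target has dimension $\dim \g - r$ over $F$.  Let
$V \subset R_{K/F}(G)$ be the open set where it is surjective, and let
$W \subset V \times \g$ be the rank $r$ vector bundle over $V$ formed by
the kernels.  Both are stable under the action
$g(\gamma, x) = (g\gamma, gx)$ of $G$.

\begin{lem} \label{dom}
The set $V$ is nonempty, and the image of $W(F)$ in $\g$ is Zariski dense.
\end{lem}

\begin{pf}
Over $\overline{F}$, a point $\gamma$ determines two Chevalley involutions,
which may be chosen arbitrarily, and the kernel of (\ref{lin}) is the
intersection of their $(-1)$-eigenspaces.  Choose them to be $s_0$ and
$t s_0 t^{-1}$, where $s_0$ inverts a maximal torus $T_0$ and $t \in T_0$
is general.  The intersection contains $\Lie T_0$ and is fixed by the
product $t^2$ of the two involutions, so it equals $\Lie T_0$.  Thus $V$ is
nonempty.  The image of $W$ in $\g$ is $G$-stable and contains a Cartan
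subalgebra, so it is dense.  Finally, $W$ is unirational, so $W(F)$ is
dense in $W$.
\end{pf}

If $(\gamma, x) \in W$, then both $n := \gamma s \gamma^{-1}$ and
$\overline{n}$ lie in $N_x$.  When $x$ is regular we put
\[
\eta(\gamma, x) :=
[x; n, \ldots, n, \overline{n}, \ldots, \overline{n}; 1] \in Y_x,
\]
where each of $n$ and $\overline{n}$ occurs $k$ times.  By (\ref{Ydef}) and
the commutativity of $I$, permuting the $n_j$ does not change a point of
$Y$.  Hence the morphism $\eta$ is defined over $F$.  It satisfies
\begin{equation} \label{equiv}
\eta(gw) = (g \cdot \eta(w))\, g^{-1} \quad \text{for $g \in G$.}
\end{equation}

\begin{lem} \label{gentriv}
The torsor $Y$ has a section $\sigma$ over a dense open subset $U_0$ of
$U$.
\end{lem}

\begin{pf}
By Lemma \ref{dom} and the existence of $\eta$, there is some $x \in U(F)$
such that $Y_x$ has an $F$-point.  The lines joining $x$ to non-regular
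elements sweep out a set of codimension at least 2.  So the affine line
through $x$ and the generic point of $\g$, which is defined over $F(\g)$,
lies entirely in $U$.  By Theorem \ref{RR}, $Y$ is constant on this line.
It is trivial at $x$, hence also at the generic point.
\end{pf}

\begin{thm} \label{descent}
Let $K/F$ be a quadratic extension over which $G$ has a Chevalley
involution.  Let $T$ be a maximal $F$-torus of $G$, and let $t \in T(F)$
have odd order in $T(F)/R$.  If $t$ is $R$-trivial in $G(K)$, then it is
$R$-trivial in $G(F)$.
\end{thm}

\begin{pf}
Choose $k$ such that $4k+1$ is divisible by the order of $t$ in $T(F)/R$,
and let $Y$, $U_0$ and $\sigma$ be as above.  Since $RG(F)$ is dense, we may
conjugate $T$ and $t$ by an $R$-trivial element and so assume that $\Lie T$
meets $U_0$.  On $U_1 := U_0 \cap t^{-1} U_0$, define a morphism
$c \colon U_1 \to G$ by
\[
t \cdot \sigma(x) = \sigma(tx)\, c(x).
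\]
By Lemma \ref{basic}(2), the class of $c(x)$ in $G(F)/R$ is the same for all
$x \in U_1(F)$.  We compute it at two points.

First take a regular element $x$ of $(\Lie T) \cap U_0$.  Lemma
\ref{weight} gives $c(x) = j(t^{4k+1})$, and $t^{4k+1}$ is $R$-trivial in
$T(F)$.  So the class in question is trivial.

Next, use Lemma \ref{dom} to choose $w = (\gamma, x) \in W(F)$ with
$x \in U_1$.  By hypothesis there is some $f \in G(K(u))$ with $f(0) = 1$
and $f(1) = t$.  Then $f\gamma$ is a point of $V$ with values in the
semilocal ring of $\mathbb{A}^1_F$ at $0$ and $1$.  The pullback of $W$ to
this ring has a section with any prescribed values at $0$ and $1$.  We
therefore have a rational curve $w(u) = (f(u)\gamma, x(u))$ in $W$ with
$w(0) = w$ and $w(1) = tw$.  Since $x(0) = x$ and $x(1) = tx$ lie in $U_0$,
the equation
\[
\eta(w(u)) = \sigma(x(u))\, a(u)
\]
defines an element $a \in G(F(u))$ which is regular at $0$ and $1$.  By
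(\ref{equiv}),
\[
\sigma(tx)\, a(1) = (t \cdot \sigma(x))\, a(0)\, t^{-1}
= \sigma(tx)\, c(x)\, a(0)\, t^{-1}.
\]
Thus $t = a(1)^{-1} c(x)\, a(0)$.  As $a(0)$ and $a(1)$ have the same class
and $c(x)$ is $R$-trivial, so is $t$.
\end{pf}

\section{Squares and commutators} \label{sqsec}

Because $Z$ is killed by 2, the squaring map of $\Gt$ factors through a
morphism of varieties
\[
\sq \colon G \longrightarrow \Gt.
\]
It restricts to a homomorphism $T \to \Tt$ on each maximal torus $T$.

By a \emph{frame} we mean a set of $r$ mutually orthogonal pairs
$\pm\beta_1, \ldots, \pm\beta_r$ of long roots.  There are 3 frames in
$D_4$, hence also in $F_4$.  The roots orthogonal to a given one in $D_6$,
$E_7$ and $E_8$ form systems of type $D_4 \times A_1$, $D_6$ and $E_7$.  So
there are $30 \cdot 3/6 = 15$ frames in $D_6$, $63 \cdot 15/7 = 135$ in
$E_7$, and $120 \cdot 135/8 = 2025$ in $E_8$.  What matters is that these
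numbers are odd.

\begin{lem} \label{sqlem}
For every maximal $F$-torus $T$ of $G$ and every $x \in T(F)$, the element
$\sq(x)$ has odd order in $\Tt(F)/R$.
\end{lem}

\begin{pf}
Some frame is Galois-stable over an extension of odd degree.  By Lemma
\ref{basic}(4), it suffices to show that $\sq(x)$ is $R$-trivial over that
extension.  For a cocharacter $\lambda$ of $T$ we have
\[
2\lambda = \sum\nolimits_{i} \langle \beta_i, \lambda \rangle \beta_i^\vee.
\]
Thus $\sq \colon T \to \Tt$ factors through the torus whose cocharacter
lattice is spanned by the $\beta_i^\vee$.  That torus is rational by
Example \ref{signed}.
\end{pf}

\begin{thm} \label{abthm}
Suppose that $G$ satisfies {\rm (C)}.
\begin{enumerate}
\item The groups $G(F)/R$ and $\Gt(F)/R$ are elementary abelian $2$-groups.
\item For every reductive $F$-group $H$ with adjoint group $G$, the group
$H(F)/R$ is abelian.
\end{enumerate}
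\end{thm}

\begin{pf}
We first show that $\sq(x)$ is $R$-trivial in $\Gt(F)$ for every
$x \in G(F)$.  The class of $\sq(x)$ depends only on the class of $x$, so by
Lemma \ref{basic}(3) we may assume that $x$ lies in a maximal $F$-torus
$T$.  By Lemma \ref{sqlem}, $\sq(x)$ has odd order in $\Tt(F)/R$, hence its
image $x^2$ has odd order in $T(F)/R$.

By (C) and Lemma \ref{tower}, there is a sequence of quadratic extensions
$F = K_0 \subset K_1 \subset \cdots \subset K_m$ such that $G$ has a
Chevalley involution over $K_i$ for all $i \ge 1$ and is quasi-split over
$K_m$.  A quasi-split adjoint group is rational, so $x^2$ is $R$-trivial in
$G(K_m)$.  Applying Theorem \ref{descent} $m$ times, we find that $x^2$ is
$R$-trivial in $G(F)$.  Then $\sq(x)^2 = \sq(x^2)$ is $R$-trivial in
$\Gt(F)$.  Since the class of $\sq(x)$ has odd order, it is trivial.

\smallskip
(1): Every square in $\Gt(F)$ has the form $\sq(x)$, and every square in
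$G(F)$ is the image of such an element.  So both groups of classes are
killed by 2.

\smallskip
(2): Let $a, b \in H(F)$ have images $x, y \in G(F)$.  Over $\overline{F}$,
their commutator is the image under $\Gt \to H$ of the commutator of any
lifts $g, h \in \Gt$ of $x, y$.  But
\[
g h g^{-1} h^{-1} = g^2 (g^{-1}h)^2 h^{-2}
= \sq(x) \sq(x^{-1}y) \sq(y)^{-1},
\]
which is an $R$-trivial element of $\Gt(F)$.
\end{pf}

\section{Odd degree extensions and groups of type $D_4$} \label{oddsec}

From now on $G$ has type $D_4$.  Chernousov and Merkurjev \cite{CM:SU},
\cite{CM:spin} study $R$-equivalence on a simply connected group by
embedding it as a normal subgroup in a rational group.  For a trialitarian
group we have such an embedding only after extending scalars to $L$, but
the norm principle lets us make use of it over $F$.

\begin{prop} \label{normprop}
Let $F'/F$ be an extension of degree $n$ such that $L \otimes_F F'$ is not
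a field, and let $T$ be a maximal $F$-torus of $G$.  If $t \in \Tt(F)$ is
$R$-trivial in $\Gt(F')$, then $t^n$ is $R$-trivial in $\Gt(F)$.
\end{prop}

\begin{pf}
The three nontrivial characters embed $Z$ in $S := R_{L/F}(\Gm)$.  Let
$\Gh := (\Gt \times S)/Z$, and let $\mu \colon \Gh \to Q := \Gh/\Gt$ be the
quotient map onto a torus.

Over $F'$ one of the three characters, say the first, is Galois-fixed.  Let
$C \cong \Gm$ be the subtorus $\{(1,a,a)\}$ of $S_{F'}$.  It meets $Z$ in the
kernel $Z_1$ of that character.  Set
\[
\Gamma := \Gt_{F'} \cdot C \quad \text{and} \quad
\Theta := \Tt_{F'} \cdot C.
\]
The quotient $\Gamma/C = \Gt_{F'}/Z_1$ is the special orthogonal group of an
algebra of degree 8 with orthogonal involution, so it is rational by the
Cayley transform.  Its maximal torus $\Theta/C$ is rational by Example
\ref{signed}.  By Hilbert's Theorem 90, $\Gamma$ and $\Theta$ are rational
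too.

Let $B := R_{F'/F}(\Gamma)$ and $\nu := N_{F'/F} \circ \mu \colon B \to Q$.
The generic point of $B$ is a point of $\Gamma$ over $F(B) \otimes_F F'$,
and it is $R$-trivial because $\Gamma$ is rational.  Theorem \ref{NP} over
$F(B)$ therefore gives a rational map $\varphi$ from $B$ to $\Gh$ with
$\mu \varphi = \nu$.  Replacing $\varphi(b)$ by
$\varphi(b_0)^{-1} \varphi(b_0 b)$ for an $F$-point $b_0$ of its domain, we
may assume that $\varphi$ is defined at $1$ and $\varphi(1) = 1$.

Now consider the $F$-group
\[
M := \{ (b, x) \in B \times \Gh \mid \nu(b) = \mu(x) \}.
\]
The torus $\Theta$ is contained in the $F$-torus $\Tt \cdot S$ after
extension to $F'$, so we have a homomorphism $R_{F'/F}(\Theta) \to M$ given
by $z \mapsto (z, N_{F'/F}(z))$.  As its source is rational, $(t, t^n)$ is
$R$-trivial in $M(F)$.  The group $M$ also contains
$R_{F'/F}(\Gt) \times 1$, so $(t, 1)$ is $R$-trivial by hypothesis.  Hence
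$(1, t^n)$ is $R$-trivial in $M(F)$.  The rational map
$(b,x) \mapsto \varphi(b)^{-1} x$ from $M$ to $\Gt$ is defined along
$1 \times \Gt$ and is the identity there.  We conclude by Lemma
\ref{basic}(1).
\end{pf}

\begin{thm} \label{oddthm}
If $G$ is of type $D_4$ and satisfies {\rm (C)}, then
$\Gt(F)/R \to \Gt(F')/R$ is injective for every extension $F'/F$ of odd
degree.
\end{thm}

\begin{pf}
Enlarging $F'$ by a cubic extension if necessary, we may assume that
$L \otimes_F F'$ is not a field.  By Lemma \ref{basic}(3) and Proposition
\ref{normprop}, the kernel is killed by an odd number.  It is killed by 2 by
Theorem \ref{abthm}.
\end{pf}

Taking $F' = L$, we see that the group of classes of such a trialitarian
group embeds in that of a spinor group.

\section{Trialitarian groups over fields of dimension two} \label{dimsec}

Let $E$ be an \'etale $F$-algebra and $\alpha \in \Br(E)$.  We say that a
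finite field extension $F'/F$ \emph{kills} $\alpha$ if $\alpha$ vanishes
over $E \otimes_F F'$.  We write $\mathcal{N}(\alpha)$ for the subgroup of
$\Fx$ generated by the squares and by the norms from all such $F'$.
Transitivity of norms gives the following principle: if
$\mathcal{N}(\alpha) = \Fx$, and $\mathcal{N}(\beta_{F'}) = F'^{\ast}$ for
every $F'$ which kills $\alpha$, then $\mathcal{N}(\beta) = \Fx$.

We call $E$ a \emph{$2$-algebra} if it is split by a Galois extension whose
degree is a power of 2.  We will use the exact sequence
\begin{equation} \label{arason}
H^2(E_0) \longrightarrow H^2(E) \xrightarrow{\ \mathrm{cor}\ } H^2(E_0)
\xrightarrow{\ \cup (d)\ } H^3(E_0)
\end{equation}
in mod 2 cohomology, for $E_0$ \'etale and $E = E_0[X]/(X^2 - d)$ with
$d \in E_0^\ast$.

\subsection*{Lemmas on quaternion algebras}

\begin{lem} \label{quadlem}
Let $D$ be a quaternion algebra over an \'etale $F$-algebra $K$ of dimension
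at most $2$.  Then $\Fx \cap \Nrd(D) \subseteq \mathcal{N}(D)$.
\end{lem}

\begin{pf}
We may assume that $\dim K = 2$, by doubling $K$ and $D$ otherwise.  Let
$a = \Nrd(x) \in \Fx$, and let $\tau \in K$ be the reduced trace of $x$.
After multiplying $x$ by a general element of reduced norm 1, we may assume
that $\tau^2 - 4a$ is invertible and that the two conjugates of $\tau$
satisfy $\tau_1 + \tau_2 \ne 0$.

Let $\Spec A$ be the Weil restriction to $F$ of
$\Spec K[X]/(X^2 - \tau X + a)$.  Then $A$ is \'etale of dimension 4.  Each
of its field factors kills $D$, because the characteristic polynomial of $x$
is separable and has a root in $K \otimes_F A$.  The geometric points of $A$
are the pairs $(x_1, x_2)$ with $x_i^2 - \tau_i x_i + a = 0$, and the
function $x_1 + x_2$ is an element of $A$.  Its norm is
\[
\prod_{x_1} (x_1^2 + \tau_2 x_1 + a)
= \prod_{x_1} (\tau_1 + \tau_2) x_1 = (\tau_1 + \tau_2)^2 a.
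\]
So $a \in \mathcal{N}(D)$.
\end{pf}

\begin{lem} \label{imlem}
Suppose that $\cd_2 F(\sqrt{-1}) \le 2$.  If $E$ is a $2$-algebra containing
a square root of $-1$ and $\beta \in {}_2\Br(E)$, then
$\mathcal{N}(\beta) = \Fx$.
\end{lem}

\begin{pf}
The hypotheses persist over finite extensions of $F$, and we use induction
on $\dim E$ for all of these extensions at once.  If $E$ is a product, we
kill the components of $\beta$ one after the other.  So let $E$ be a field.

Suppose that $E = F(\sqrt{-1})$.  By Merkurjev's theorem, $\beta$ is a sum
of classes of quaternion algebras.  Quaternion algebras over finite
extensions of $E$ have surjective reduced norms, since these fields have
$\cd_2 \le 2$.  So Lemma \ref{quadlem} and transitivity allow us to kill the
summands one after the other.

Otherwise, $E$ is a quadratic extension of a subfield $E_0$ containing
$F(\sqrt{-1})$.  By induction, $\mathcal{N}(\mathrm{cor}\,\beta) = \Fx$ for
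the corestriction to $E_0$.  Let $F'$ kill $\mathrm{cor}\,\beta$.  By
(\ref{arason}), $\beta_{F'}$ comes from some
$\beta_0 \in {}_2\Br(E_0 \otimes_F F')$.  By induction again,
$F'^{\ast} = \mathcal{N}(\beta_0) \subseteq \mathcal{N}(\beta_{F'})$.
Transitivity finishes the proof.
\end{pf}

\begin{lem} \label{Hlem}
Suppose that $\cd_2 F(\sqrt{-1}) \le 2$.  Let $D$ be a quaternion algebra
over a $2$-algebra $E$, and let $H := R_{E/F}(SL_1(D))/\mu_2$, where $\mu_2$
is embedded diagonally.  Then $H(F)/R = 1$.
\end{lem}

\begin{pf}
We claim that every $a \in \Fx \cap \Nrd(D)$ lies in $\mathcal{N}(D)$.  The
element $a$ is a norm from $F_1 := F(\sqrt{-a})$, so it is enough to see
that $\mathcal{N}(D_{F_1}) = F_1^\ast$.  Over $E_1 := E \otimes_F F_1$, the
element $-1$ is a reduced norm from $D$, hence $(D) \cup (-1) = 0$.  By
(\ref{arason}), the class of $D$ is the corestriction of a 2-torsion class
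$\beta$ over $E_1[X]/(X^2+1)$.  Every extension which kills $\beta$ kills
$D$, so Lemma \ref{imlem} proves the claim.

Let $\widehat{H}$ be the reductive group of those elements of
$R_{E/F}(GL_1(D))$ whose reduced norm lies in $\Gm$.  Then
$\widehat{H}/\Gm = H$, so $\widehat{H}(F) \to H(F)$ is onto.  If $F'$ kills
$D$, then the matrices $\mathrm{diag}(b, 1)$ show that
$\Nrd(R\widehat{H}(F')) = F'^{\ast}$.  Scalars are $R$-trivial and have
arbitrary squares as reduced norms.  Therefore
$\mathcal{N}(D) \subseteq \Nrd(R\widehat{H}(F))$ by Theorem \ref{NP}.  By the
claim, every element of $\widehat{H}(F)$ is now $R$-equivalent to a point of
$R_{E/F}(SL_1(D))$.  This last group is rational.
\end{pf}

\subsection*{Gille's conjecture}

\begin{thm} \label{dimthm}
Suppose that $\cd_2 F(\sqrt{-1}) \le 2$.  If $G$ is of type $D_4$ and
satisfies {\rm (C)}, then $\Gt(F)/R = 1$.
\end{thm}

\begin{pf}
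By Lemma \ref{basic}(3), it suffices to consider an element $t \in \Tt(F)$
for $T$ a maximal $F$-torus.  By Theorem \ref{oddthm} we may replace $F$ by
an extension of odd degree, and so assume that the Galois group acts on the
roots through a 2-group.  Then one of the three frames is Galois-stable.

This frame defines an $F$-subgroup $H$ of $\Gt$ of type $A_1^4$ containing
$\Tt$.  The simply connected cover of $H$ is $R_{E/F}(SL_1(D))$, where $D$ is
a quaternion algebra over the quartic 2-algebra $E$ given by the four pairs
of roots in the frame.  In the usual coordinates the frame is
$\{\pm e_1 \pm e_2, \pm e_3 \pm e_4\}$.  Its coroots span a sublattice of
index 2 in the coroot lattice of $D_4$, and the other coset is represented by
$e_1 + e_3$, which is half the sum of four orthogonal coroots of the frame.
So the kernel of the covering is the diagonal $\mu_2$.  By Lemma \ref{Hlem},
$t$ is $R$-trivial in $H(F)$, hence in $\Gt(F)$.
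\end{pf}

To check (C) we use a theorem of Gille \cite[\S IV.2]{Gi:cd2}: over a field
of cohomological dimension at most 2, a trialitarian group whose Allen
algebra has index at most 2 is isotropic.

\begin{cor} \label{dimcor}
Let $\Gt$ be a simply connected trialitarian group over $F$.  Then
$\Gt(F)/R = 1$ in each of the following cases.
\begin{enumerate}
\item $F$ is the function field of a surface over $\R$ or a finite extension
of $\R(\!(x,y)\!)$.
\item $\cd F \le 2$, and the Allen algebra has index at most $2$ after
extending scalars to a tower of at most two quadratic extensions of $F$.  This
holds if the Allen algebra is Brauer-equivalent to
$(a_1, b_1) \otimes (a_2, b_2) \otimes (a_3, b_3)$ with $a_1, a_2 \in \Fx$ and
the other entries in $L^\ast$.
\end{enumerate}
\end{cor}

\begin{pf}
In case (1), the field $F(\sqrt{-1})$ has cohomological dimension at most 2,
and index equals exponent over its finite extensions, see \cite{CTGP}.  So in
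both cases Gille's theorem shows that $G$ is isotropic over a tower of at most
two quadratic extensions.  Then $G$ satisfies (C) by Example \ref{isoeg}, and
Theorem \ref{dimthm} applies.
\end{pf}

The proof of (1) works equally well for number fields, where it recovers the
trialitarian case of \cite{CT}.

\begin{rmk}
Every group of type $D_4$ acquires a Chevalley involution over an extension of
degree 1 or 3.  Indeed, over such an extension a given maximal torus has a
Galois-stable frame, and there is a unique element of the torus on which the
roots in the frame take the value 1 and the other roots take the value $-1$.
An extension of odd degree does not change the index of the Allen algebra, so
Theorem \ref{dimthm} is not confined to small index.  To obtain Gille's
conjecture for all trialitarian groups in characteristic zero, it would be
enough to show that in dimension 2 an extension of degree at most 2 already
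suffices.
\end{rmk}

\end{document}
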